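\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Data driven solitons of the Fokas-Lenells equation with guaranteed accuracy: which conserved quantity a PINN needs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
Abstract
\end{center}

We determine when a physics informed neural network (PINN) with conserved quantities is guaranteed to approximate a solution of the Fokas-Lenells equation. We add to the loss function one scalar term, which prescribes the initial value of $H_1=\int|u_x|^2dx$. We prove that the $L^2$ error of every network is then at most a constant times the square root of its loss. This holds for bright solitons, dark solitons and all other smooth solutions, and the exponent is optimal. Without this term no error bound exists. Every square integrable function is then a limit of networks whose loss tends to zero, even if the five conservation laws of the earlier method are imposed and the other four conserved quantities are prescribed. The reason is a property of the equation itself: we prove that its exact solutions on a rectangle are uniformly dense in the continuous functions. All results are analytical and concern the loss in integral form.

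\section{Introduction}

The Fokas-Lenells equation (FLE) \cite{fokas,lenells} is an integrable model of short pulses in optical fibers. It differs from the nonlinear Schr\"odinger equation by a mixed space-time derivative and by a derivative in the nonlinearity. It has a Lax pair \cite{lf}, infinitely many conservation laws, and bright and dark solitons \cite{matsuno1,matsuno2}.

A physics informed neural network (PINN) \cite{raissi} solves such an equation by minimizing the residual together with the misfit of the initial and boundary data. For integrable equations it is natural to put conserved quantities into the loss as well. Wu et al.\ \cite{wu} added conservation law constraints for optical solitons. Lin and Chen \cite{lin} penalized the difference between a conserved quantity and the value computed from the initial data. Saharia et al.\ \cite{saharia} treated the FLE. They listed five conserved quantities $H_1,H_3,H_5,H_{-1},H_{-3}$ and proposed to penalize their time derivatives. Using $H_{-1}$ for a bright soliton and $H_{-3}$ for a dark soliton, they reported that conserved quantities improve the accuracy. Multi-solitons were treated in \cite{saharia2}. These conclusions rest on numerical experiments.

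Rigorous error bounds are known for other equations. Mishra and Molinaro \cite{mishra} derived them from stability estimates, and Bai et al.\ \cite{bai} did so for several dispersive equations, with constants that involve norms of the trained network. Freire et al.\ \cite{freire} treated generalized KdV equations, assuming bounds on Sobolev and space-time norms of the network. Mukherjee et al.\ \cite{mukherjee} proved convergence for networks confined to a compact set, and Lee \cite{lee} studied when integral constraints can improve a PINN. In the opposite direction, a small standard loss need not give a small error for Hamilton-Jacobi-Bellman equations \cite{wang} or for the BGK model \cite{ko}.

We know of no error bound for a PINN for the FLE, and of no result that tells which of its conserved quantities should be used. Here we answer both questions. Suppose that the loss prescribes the initial values of some of the five quantities, in the manner of \cite{lin}. We prove that it controls the error \emph{if and only if $H_1$ is among them}. With $H_1$, the error is bounded by a constant times the square root of the loss, with no assumption on the network (Theorem~\ref{t:bound}). Without $H_1$, networks with vanishing loss can converge to any function at all, and the penalty of \cite{saharia} does not detect them (Theorem~\ref{t:fail}). This failure is not caused by sampling. It follows from the uniform density of exact solutions of the FLE (Theorem~\ref{t:dense}), which appears to be new. We prove the density with Lie brackets, in the spirit of the controllability method of Agrachev and Sarychev \cite{agrachev}.

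Section 2 recalls the FLE and its solitons and rewrites the equation as an evolution in $x$. Section 3 defines the loss functions and the algorithm. Section 4 contains the theorems and their proofs, and section 5 is the conclusion.

\section{FLE and its soliton solutions}

We take the FLE in the form
\begin{equation}
u_{xt}=u-2i|u|^2u_x,\qquad (x,t)\in\Omega=[-L,L]\times[0,T].
\label{fle}
\end{equation}
The other sign of the nonlinearity is obtained by complex conjugation, which we denote by a star. The bright one-soliton is \cite{matsuno1,saharia}
\begin{equation}
U=\frac{2a}{p}\,\frac{e^{\theta}}{ip^*-e^{\theta+\theta^*}},\qquad \theta=px+\frac tp,\quad p=a+ib,\quad a>0.
\label{bright}
\end{equation}
The dark solitons of \cite{matsuno2} lie on the plane wave $\rho e^{i(\kappa x-\omega t)}$ with $\omega=1/\kappa+2\rho^2$. In what follows $U$ is any smooth solution of \eqref{fle} on $\Omega$, and $g(x)=U(x,0)$.

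For complex numbers we write $\ip{c}{c'}=\re(c^*c')$. A norm $\|\cdot\|$ without subscript is that of $L^2(0,T)$. For functions $u,y$ of $t$ and $c\in\mathbb C$ we define
\[
\Phi_u(t)=2\int_0^t|u|^2ds,\qquad V_c(u)=c\,e^{-i\Phi_u},\qquad G_uy=e^{-i\Phi_u}\int_0^te^{i\Phi_u}y\,ds .
\]
The function $v=G_uy$ solves $v_t+2i|u|^2v=y$ with $v(0)=0$. In particular $\ip{y}{v}=\frac12(|v|^2)_t$, and so
\begin{equation}
|G_uy(t)|\le\int_0^t|y|\,ds,\qquad \int_0^T\ip{y}{G_uy}\,dt\ge0 .
\label{G}
\end{equation}
Integration in $t$ shows that \eqref{fle} is equivalent to
\begin{equation}
u_x=V_{q(x)}(u)+G_uu,\qquad q(x)=u_x(x,0).
\label{ode}
\end{equation}
This is an ordinary differential equation in $x$ for the function $u(x,\cdot)$. The slope $q$ of the initial profile enters it as a control.

\section{PINN method}

\subsection{Basic loss function}

A network means a feed-forward network with input $(x,t)$, a fixed number of hidden $\tanh$ layers of arbitrary width, and a linear output layer that gives the real and imaginary parts of $u$. Its residual is $f=u_{xt}-u+2i|u|^2u_x$. We use the integrals that the mean squared errors approximate:
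\begin{align*}
\Loss_0&=\int_{-L}^L|u(x,0)-g(x)|^2dx+\sum_\pm|u(\pm L,0)-g(\pm L)|^2,\\
\Loss_b&=\sum_\pm\|u(\pm L,\cdot)-U(\pm L,\cdot)\|^2,\qquad
\Loss_f=\iint_\Omega|f|^2dx\,dt .
\end{align*}
Thus the boundary data are the exact traces of $U$, and the two end points of the initial line are training points with fixed weight.

\subsection{Loss function with conserved quantities}

Solutions of \eqref{fle} satisfy $\partial_t\mathcal D_j=\partial_x\mathcal F_j$ for $j\in\mathcal J=\{1,3,5,-1,-3\}$, where
\begin{align*}
\mathcal D_1&=|u_x|^2, & \mathcal F_1&=|u|^2,\\
\mathcal D_3&=|u_x|^4-iu_x^*u_{xx}, & \mathcal F_3&=-iu^*u_x,\\
\mathcal D_5&=-u_x^*u_{xxx}+2|u_x|^6-3i|u_x|^2u_x^*u_{xx}, & \mathcal F_5&=-u^*u_{xx}+i|u_x|^2uu_x^*,\\
\mathcal D_{-1}&=-iuu_x^*, & \mathcal F_{-1}&=|u|^4-iu^*u_t,\\
\mathcal D_{-3}&=-|u|^2-i|u|^2uu_x^*, & \mathcal F_{-3}&=-|u_t|^2-i|u|^2uu_t^* .
\end{align*}
The densities are those of \cite{saharia}, and the fluxes are verified by differentiation. We put $H_j[u](t)=\int_{-L}^L\mathcal D_j\,dx$. The imaginary parts of $\mathcal D_3,\mathcal D_5,\mathcal D_{-1},\mathcal D_{-3}$ are the $x$-derivatives of
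\begin{equation}
-\tfrac12|u_x|^2,\qquad -\im(u_x^*u_{xx})-\tfrac34|u_x|^4,\qquad -\tfrac12|u|^2,\qquad -\tfrac14|u|^4 ,
\label{imag}
\end{equation}
so $\im H_j$ is a boundary term.

Conservation can be imposed through either of the penalties
\[
\Loss_d=\sum_{j\in\mathcal J}\int_0^T\Big|\frac{dH_j}{dt}\Big|^2dt,\qquad
\Loss_c=\sum_{j\in\mathcal J}\iint_\Omega|\partial_t\mathcal D_j-\partial_x\mathcal F_j|^2dx\,dt .
\]
The first is the penalty of \cite{saharia}, restricted to the computational domain. It need not vanish at $U$, because of the flux through $x=\pm L$. The second vanishes on every solution. Neither of them specifies the \emph{value} of $H_j$. For a subset $J\subset\mathcal J$ we therefore define
\begin{equation}
\Loss_J=\Loss_0+\Loss_b+\gamma_1\Loss_f+\gamma_2\Loss_c+\gamma_3\sum_{j\in J}\big|H_j[u](0)-H_j[U](0)\big|^2 ,
\label{loss}
\end{equation}
with $\gamma_1,\gamma_3>0$ and $\gamma_2\ge0$. The numbers $H_j[U](0)$ depend only on $g$.

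\subsection{Algorithm}

The theorems below lead to the following method.

\textbf{Step 1}: Collect the initial and boundary data and compute the number $\int_{-L}^L|g'|^2dx$.

\textbf{Step 2}: Choose a network and form \eqref{loss} with $J=\{1\}$ and $\gamma_2=0$. The added term involves only $u_x$ on the initial line.

\textbf{Step 3}: Reduce this loss with any optimizer.

\textbf{Step 4}: Evaluate the loss integrals of the trained network and bound its error by \eqref{explicit}.

\section{Results}

\subsection{Error bound with $H_1$}

\begin{theorem}\label{t:bound}
Let $1\in J$. There is a constant $C$, depending only on $U,L,T,\gamma_1,\gamma_3$, such that every smooth function $u$ on $\Omega$ satisfies
\begin{equation}
\|u-U\|_{L^2(\Omega)}\le C\,\Loss_J[u]^{1/2}.
\label{main}
\end{equation}
The exponent $1/2$ cannot be increased. If $\Loss_J[u]\le1$, then also
\begin{equation}
\max_{0\le t\le T}\|u_x(\cdot,t)-U_x(\cdot,t)\|_{L^2(-L,L)}\le C\,\Loss_J[u]^{1/4}.
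\label{grad}
\end{equation}
\end{theorem}

\begin{proof}
Let $\varepsilon,\varepsilon_0,\varepsilon_b,\varepsilon_f$ be the square roots of $\Loss_J,\Loss_0,\Loss_b,\Loss_f$.

\emph{Size of $u$.} Every smooth $u$ satisfies $\partial_t|u_x|^2=\partial_x|u|^2+2\ip{u_x}{f}$. Integration over $[x,L]\times[0,t]$ gives
\[
\int_x^L|u_x(x',t)|^2dx'+\int_0^t|u(x,s)|^2ds\le N(t),
\]
where
\[
N(t)=H_1[u](0)+\|u(L,\cdot)\|^2+2\int_0^tH_1[u](s)^{1/2}\,\|f(\cdot,s)\|_{L^2(-L,L)}\,ds .
\]
The case $x=-L$ shows that $H_1[u]\le N$, so $N'\le2N^{1/2}\|f(\cdot,t)\|_{L^2(-L,L)}$. Hence
\[
N^{1/2}\le A(u):=\big(H_1[u](0)+\|u(L,\cdot)\|^2\big)^{1/2}+\sqrt T\,\varepsilon_f .
\]
The same applies to $U$, with zero residual. With $A=\max\{A(u),A(U)\}$ we get
\begin{equation}
\|u(x,\cdot)\|\le A,\qquad \|U(x,\cdot)\|\le A,\qquad \|u_x\|_{L^2(\Omega)}\le\sqrt T A .
\label{apriori}
\end{equation}

\emph{Equation for the error.} Put $v=u-U$, $v_0(x)=v(x,0)$ and $\mu(x)=\max_t|U_x(x,t)|$. Then $v_{xt}+2i|u|^2v_x=v+h$, where $h=f-2i(|u|^2-|U|^2)U_x$. Therefore
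\begin{equation}
v_x=v_0'\,e^{-i\Phi_u}+G_u(v+h),\qquad \int_0^T|h|\,dt\le\sqrt T\|f\|+4A\mu\|v\| .
\label{err}
\end{equation}
The loss does not bound $v_0'$ by a multiple of $\varepsilon$. We remove this term by the substitution $y=v-v_0e^{-i\Phi_u}$, a device familiar from equations with rough inputs \cite{sussmann78}. It gives
\[
y_x=G_uy+G_u\big(v_0e^{-i\Phi_u}+h\big)+iv_0\,(\partial_x\Phi_u)\,e^{-i\Phi_u}.
\]
Here $|\partial_x\Phi_u|\le4A\|u_x\|$ and $\|v\|\le\|y\|+\sqrt T|v_0|$. We take the real scalar product with $-y$ in $L^2(0,T)$. By \eqref{G} the term $G_uy$ has a favorable sign, and
\[
-\frac12\frac{d}{dx}\|y\|^2\le4A\sqrt T\mu\,\|y\|^2+r(x)\|y\|,
\]
where
\[
r=T\|f\|+|v_0|\big(T^{3/2}+4AT\mu+4A\sqrt T\,\|u_x\|\big).
\]
We have $\|y(L,\cdot)\|\le\varepsilon_b+\sqrt T\varepsilon_0$. We apply Gronwall's inequality from $x=L$ to the left, and estimate $\int r\,dx$ by the Cauchy-Schwarz inequality and \eqref{apriori}. The result is
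\begin{equation}
\|u-U\|_{L^2(\Omega)}\le\sqrt T\varepsilon_0+\sqrt{2L}\;e^{4A\sqrt T\|\mu\|_{L^1}}\big(\varepsilon_b+T\sqrt{2L}\,\varepsilon_f+C_0\,\varepsilon_0\big),
\label{explicit}
\end{equation}
with $C_0=\sqrt T+T^{3/2}\sqrt{2L}+4AT\|\mu\|_{L^2}+4A^2T$. This estimate holds for every $J$.

\emph{Use of $H_1$.} Since $1\in J$, we have $A\le C(1+\varepsilon)$. For $\varepsilon\le1$, \eqref{main} follows from \eqref{explicit}. For $\varepsilon>1$ it follows from $\|v\|_{L^2(\Omega)}\le2\sqrt{2L}\,A$.

Next, an integration by parts gives
\[
\int_{-L}^L|v_0'|^2dx=H_1[u](0)-H_1[U](0)-2\big[\ip{g'}{v_0}\big]_{-L}^{L}+2\int_{-L}^L\ip{g''}{v_0}\,dx\le C\varepsilon .
\]
Together with \eqref{err}, \eqref{G} and \eqref{main}, this proves \eqref{grad}.

Finally, for a fixed smooth $w\ne0$, the function $U+sw$ has loss $O(s^2)$ as $s\to0$ and error $|s|\,\|w\|_{L^2(\Omega)}$. So the exponent $1/2$ is optimal.
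\end{proof}

By \eqref{ode} and \eqref{G} we have $\mu\le|g'|+\sqrt TA(U)$. The right side of \eqref{explicit} can therefore be bounded using only the network and the data, without knowing $U$ inside $\Omega$.

The proof of \eqref{main} used only an upper bound for $H_1[u](0)$. So \eqref{main} also holds, with $C$ depending on $\bar H$, if the last term of \eqref{loss} is replaced by
\begin{equation}
\gamma_3\max\{H_1[u](0)-\bar H,0\}^2,\qquad \bar H\ge H_1[U](0).
\label{hinge}
\end{equation}

\subsection{Bright and dark solitons}

For the bright soliton \eqref{bright} one has $|U_x|=|p||U|$. The substitution $s=e^{\theta+\theta^*}$ gives
\[
\int_{\mathbb R}|U_x|^2dx=\int_0^\infty\frac{2a\,ds}{(s-b)^2+a^2}=\pi+2\arctan\frac ba<2\pi .
\]
Hence the single choice $\bar H=2\pi$ in \eqref{hinge} serves for all bright one-solitons, and no derivative data are needed. For a fixed bright soliton and fixed $T$, the quantities $A(U)$, $\|\mu\|_{L^1}$ and $\|\mu\|_{L^2}$ stay bounded as $L\to\infty$. The constant in \eqref{main} then grows at most linearly in $L$.

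Theorem~\ref{t:bound} assumes no decay, so it applies equally to dark solitons, and to multi-solitons of either kind. For a nonzero background the constant is finite on each rectangle, but our bound for it grows rapidly with $L$.

The loss can be made arbitrarily small in all these cases. Networks with one hidden $\tanh$ layer are dense in $C^k(\Omega)$ for every $k$ \cite[Theorem 4.1]{pinkus}. The same holds at any fixed depth, because $s^{-1}\tanh(s\,\cdot)$ tends to the identity in $C^k$ on bounded sets as $s\to0$. Since $\Loss_J$ is continuous on $C^4(\Omega)$ and vanishes at $U$, its infimum over networks is zero. By Theorem~\ref{t:bound}, \emph{every} minimizing sequence converges to the soliton when $1\in J$.

\subsection{Density of exact solutions}

Let $W^k$ be the Sobolev space of complex functions on $(0,T)$ with $k$ square integrable derivatives, and let $X=W^2$. All spaces and spans in this subsection are real.

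\begin{theorem}\label{t:dense}
Let $w$ be any smooth function on $\Omega$, and let $h_3,h_5,h_{-1},h_{-3}$ be real numbers. There are smooth solutions $u_n$ of \eqref{fle} on $\Omega$ such that
\begin{enumerate}
\item[(a)] $\max_x\|u_n(x,\cdot)-w(x,\cdot)\|_X\to0$;
\item[(b)] $\partial_xu_n(x,0)=w_x(x,0)$ in neighborhoods of $x=\pm L$, which may depend on $n$;
\item[(c)] $\re H_j[u_n](0)\to h_j$ for $j=3,5,-1,-3$.
\end{enumerate}
In particular, every continuous function on $\Omega$ is a uniform limit of smooth solutions of the FLE.
\end{theorem}

The idea is to steer \eqref{ode} along the path $x\mapsto w(x,\cdot)$ by rapid variations of $q$. The directions available for this are the Lie brackets of the vector fields $V_c$. We use the convention $[Z_1,Z_2]=DZ_2\,Z_1-DZ_1\,Z_2$, where $D$ is the Fr\'echet derivative. A \emph{bracket of length $n$} is a field $[V_{c_1},[V_{c_2},\dots,V_{c_n}]\dots]$.

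For $k\ge1$ the space $W^k$ is an algebra. So $V_c(u)$ and $G_uu$ are smooth maps from $W^k$ to $W^{k+1}$, bounded and Lipschitz on bounded sets. We define
\[
R_uP=G_u\Big(iP-4u\int_0^t\ip{u}{P}\,ds\Big),\qquad E_{c,k}(u)=R_u^kV_c(u),\quad k\ge0 .
\]

\begin{lemma}\label{l:bracket}
The field $E_{c,k}$ on $X$ is a bracket of length $2k+1$.
\end{lemma}

\begin{proof}
For $z\in\mathbb R$, consider the system for a complex function $P$ and a real function $\eta$,
\begin{equation}
P_t=i(z-2|u|^2)P+2zu\eta,\qquad \eta_t=-2\ip{u}{P},\qquad P(0)=c,\quad\eta(0)=\nu .
\label{sq}
\end{equation}
It is modeled on the squared eigenfunction form of the time part of the Lax pair \cite{lf}. It is equivalent to $P=V_c(u)+2z\nu G_uu+zR_uP$. Hence $P=E_c(z)+\nu K(z)$, where
\[
E_c(z)=\sum_{k\ge0}z^kE_{c,k},\qquad K(z)=\sum_{k\ge1}z^kK_k,\qquad K_k=2R_u^{k-1}G_uu .
\]
Since $|R_uP(t)|\le C\int_0^t|P|\,ds$, these series converge in $L^2$ for every $z$. Near any $u\in X$ and for small $z$, they are Neumann series in $X$ and depend smoothly on $(u,z)$.

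Let $Q=V_d(u)$ with $d\in\mathbb C$, so that $Q_t=-2i|u|^2Q$. Let $\delta$ denote the derivative with respect to $u$ in the direction $Q$. For small $z\neq0$ put
\[
\tilde P=\delta P-2iQ\eta,\qquad \tilde\eta=\delta\eta+\frac2z\ip{iQ}{P}.
\]
Differentiating \eqref{sq}, we find
\begin{align*}
\tilde P_t&=i(z-2|u|^2)\tilde P+2zu\,\delta\eta+4iQ\ip{u}{P}-4i\ip{u}{Q}P,\\
\tilde\eta_t&=-2\ip{Q}{P}-2\ip{u}{\delta P}+2\ip{Q}{P}+4\ip{iQ}{u}\eta=-2\ip{u}{\tilde P}.
\end{align*}
Any three complex numbers satisfy $iQ\ip{u}{P}-i\ip{u}{Q}P=u\ip{iQ}{P}$. So $(\tilde P,\tilde\eta)$ solves the differential equations in \eqref{sq}, with initial values $-2i\nu d$ and $2\ip{id}{c}/z$. Also
\[
DV_d\,P=-4iQ\int_0^t\ip{u}{P}\,ds=2iQ(\eta-\nu).
\]
Subtracting this from $\delta P=\tilde P+2iQ\eta$, we obtain
\[
[V_d,E_c(z)+\nu K(z)]=V_{2i\nu d}-E_{2i\nu d}(z)+\frac2z\ip{id}{c}K(z).
\]
Comparison of powers of $z$ gives, for $k\ge1$,
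\[
[V_d,E_{c,k-1}]=2\ip{id}{c}K_k,\qquad [V_d,K_k]=-E_{2id,k}.
\]
Thus $E_{c,k}=[V_{ic/4},[V_1,E_{i,k-1}]]$. Since $E_{c,0}=V_c$, the lemma follows by induction.
\end{proof}

\begin{lemma}\label{l:complete}
For each $u\in X$, the vectors $E_{c,k}(u)$ with $c\in\mathbb C$ and $k\ge2$ span a dense subspace of $X_0=\{v\in X: v(0)=v_t(0)=0\}$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the closed span in $L^2(0,T)$ of all $E_{c,k}(u)$ with $k\ge0$. It contains $E_c(z)$ for all real $z$. We first show that $\mathcal E=L^2$, by the classical transformation operator method \cite{marchenko}.

In \eqref{sq} take $\nu=0$ and put $y=P-2iu\eta$. Then
\[
y_t=izy+2iu^2y^*+(4|u|^2u-2iu_t)\eta,\qquad \eta_t=-u^*y-uy^* .
\]
So $Y=(y,y^*,\eta)$ solves $Y_t=(iz\Lambda+B(t))Y$ with $Y(0)=(c,c^*,0)$. Here $\Lambda$ is diagonal with entries $(\lambda_1,\lambda_2,\lambda_3)=(1,-1,0)$. The matrix $B$ is continuous, does not depend on $z$, and has zero diagonal. The $n$th term of the iteration series for $Y_{j_0}(t)$, $n\ge1$, is
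\begin{equation}
\sum_{j_1,\dots,j_n}\int_{t>t_1>\dots>t_n>0}B_{j_0j_1}(t_1)\cdots B_{j_{n-1}j_n}(t_n)\,e^{izs}\,Y_{j_n}(0)\,dt_1\cdots dt_n,
\label{dyson}
\end{equation}
where $s=\lambda_{j_0}(t-t_1)+\lambda_{j_1}(t_1-t_2)+\dots+\lambda_{j_n}t_n$. We have $|s|\le t$. Only terms with $j_0\ne j_1$ occur, and for these $|\partial s/\partial t_1|\ge1$.

Let $\psi$ be an even complex Schwartz function, and write $\psi(s)=\int c(z)e^{izs}dz$. We take $c=c(z)$ and integrate over $z$. This can be done term by term, since the series is dominated by a constant times $|c(z)|$. The factor $e^{izs}Y_{j_n}(0)$ becomes $\psi(s)$, $\psi(s)^*$ or $0$. Let $M$ bound the entries of $B$. Integrating first in $t_1$, we see that the contribution of \eqref{dyson} is at most
\[
\frac{2(3M)^nT^{n-1}}{(n-1)!}\int_0^t|\psi|\,ds .
\]
The term $n=0$ contributes $\psi(t)$ to $y$ and nothing to $\eta$. Since $P=y+2iu\eta$, we conclude that on $[0,T]$
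\[
\int E_{c(z)}(z)\,dz=\psi+\mathcal K\psi,\qquad |\mathcal K\psi(t)|\le C\int_0^t|\psi|\,ds ,
\]
with $\mathcal K$ real linear. The left side belongs to $\mathcal E$. The restrictions of the functions $\psi$ are dense in $L^2(0,T)$, so $\mathcal K$ extends to $L^2$ with the same bound. By this bound the Neumann series for $(I+\mathcal K)^{-1}$ converges. Hence $\mathcal E=L^2$.

The map $P\mapsto iP-4u\int_0^t\ip{u}{P}\,ds$ is a bijection of $L^2$ for the same reason. Its integral part takes values in $W^1_*=\{v\in W^1:v(0)=0\}$, so it is also a bijection of $W_*^1$. The operator $G_u$ maps $L^2$ onto $W^1_*$, and $W^1_*$ onto $X_0$. Therefore $R_u^2$ is a bounded map of $L^2$ onto $X_0$. It carries the dense span of the $E_{c,k}$, $k\ge0$, to a dense subspace of $X_0$.
\end{proof}

To control $H_{-1}$ and $H_{-3}$ as well, we add two coordinates. On $\hat X=X\times\mathbb R^2$, with points $\xi=(u,\alpha,\beta)$ and $u_0=u(0)$, let
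\[
\hat V_c(\xi)=\big(V_c(u),\ \im(u_0c^*),\ |u_0|^2\im(u_0c^*)\big).
\]

\begin{lemma}\label{l:span}
At every point of $\hat X$, the brackets of the fields $\hat V_c$ span a dense subspace.
\end{lemma}

\begin{proof}
The linear map $\pi(\xi)=(u_0,u_t(0),\alpha,\beta)\in\mathbb C^2\times\mathbb R^2$ has kernel $X_0\times\{0\}$. It projects $\hat V_c$ to the field
\[
v_c=\big(c,\ -2i|u_0|^2c,\ \im(u_0c^*),\ |u_0|^2\im(u_0c^*)\big),
\]
and so it projects brackets to brackets. We compute
\begin{align*}
[v_1,v_i]&=(0,\ 4u_0,\ -2,\ -4|u_0|^2),\\
[v_c,[v_1,v_i]]&=(0,\ 4c,\ 0,\ -8\ip{u_0}{c}),\\
[v_d,[v_c,[v_1,v_i]]]&=(0,\ 0,\ 0,\ -8\ip{d}{c}).
\end{align*}
These vectors and the $v_c$ span $\mathbb C^2\times\mathbb R^2$, and all brackets of the $v_c$ of length at least five vanish. So for $k\ge2$ the bracket of Lemma~\ref{l:bracket}, formed with the $\hat V_c$, equals $(E_{c,k},0,0)$. By Lemma~\ref{l:complete}, the closed span of all brackets contains $\ker\pi$. It also projects onto $\mathbb C^2\times\mathbb R^2$, so it is $\hat X$.
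\end{proof}

The next step is an infinite-dimensional Chow-Rashevskii theorem, of a kind that is known \cite{kipka}. We include a proof, which uses the orbit construction of Sussmann \cite{sussmann73} and the variational principle of Ekeland \cite{ekeland}.

\begin{lemma}\label{l:chow}
Let $O\subset\hat X$ be an open ball and $\xi_0\in O$. The points that can be reached from $\xi_0$ along finitely many integral curves of the fields $\hat V_c$, without leaving $O$, are dense in $O$.
\end{lemma}

\begin{proof}
Call a finite composition $\varphi$ of flows of the $\hat V_c$ \emph{admissible at $\xi$} if its broken trajectory from $\xi$ stays in $O$. Such a map is a local diffeomorphism, it is admissible at nearby points, and its inverse is admissible at $\varphi(\xi)$. Let $S$ be the closure in $O$ of the reachable set. Admissible maps take points of $S$ to points of $S$.

Let $\Delta(\xi)$ be the closed span of the vectors
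\begin{equation}
D\varphi(\xi)^{-1}\hat V_c(\varphi(\xi)),\qquad c\in\mathbb C,\quad \varphi\text{ admissible at }\xi .
\label{orbit}
\end{equation}
By the chain rule, $D\varphi(\xi)^{-1}\Delta(\varphi(\xi))\subset\Delta(\xi)$. Let $Z$ be a smooth field on $O$ with values in $\Delta$, and let $\varphi_s$ be the flow of $\hat V_c$. Differentiating $D\varphi_s(\xi)^{-1}Z(\varphi_s(\xi))$ at $s=0$ shows that $[\hat V_c,Z]$ also has values in $\Delta$. By Lemma~\ref{l:span}, $\Delta(\xi)=\hat X$ for all $\xi\in O$.

The maps $\varphi^{-1}\circ\varphi_s\circ\varphi$ are admissible near $\xi$ for small $s$. At $s=0$ they equal the identity and have velocity \eqref{orbit} at $\xi$. By composing them, we see that each $\xi\in S$ is the starting point of smooth curves in $S$ whose initial velocities are dense in $\hat X$.

Let $\xi_1\in S$, and let the closed ball $\bar B$ with center $\xi_1$ and radius $3r$ lie in $O$. Take $\zeta$ with $\|\zeta-\xi_1\|_{\hat X}<r$. Ekeland's principle on the complete metric space $S\cap\bar B$ gives a point $\xi$ of this space such that $\ell=\|\xi-\zeta\|_{\hat X}<r$ and
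\[
\|\xi'-\zeta\|_{\hat X}\ge\ell-\tfrac12\|\xi'-\xi\|_{\hat X}\qquad\text{for all }\xi'\in S\cap\bar B .
\]
The point $\xi$ is interior to $\bar B$. If $\ell>0$, take a curve in $S$ from $\xi$ whose initial velocity is within $\ell/4$ of $\zeta-\xi$. For small $s>0$, the left side along this curve is at most $\ell-\frac34\ell s+o(s)$, and the right side is at least $\ell-\frac58\ell s+o(s)$. This is a contradiction, so $\zeta=\xi\in S$. Thus $S$ is open and closed in $O$, and $S=O$.
\end{proof}

The numbers $H_3[u](0)$ and $H_5[u](0)$ depend only on $q=u_x(\cdot,0)$. We write $I_3(q)$ and $I_5(q)$ for their real parts.

\begin{lemma}\label{l:bump}
For any $(s_3,s_5)\in\mathbb R^2$ and any open subinterval of $(-L,L)$, there are smooth functions $q$, compactly supported in that interval and of arbitrarily small $L^1$ norm, with $I_3(q)=s_3$ and $I_5(q)=s_5$.
\end{lemma}

\begin{proof}
Fix a real nonzero smooth $\chi$ with compact support in the interval, and let $m_l=\int\chi^ldx$. For $\sigma>0$ and $k\in\mathbb R$ take $q=\sqrt\sigma\chi e^{i\vartheta}$ with $\vartheta'=k-\frac32\sigma\chi^2$. Then
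\[
I_3=\sigma km_2-\tfrac12\sigma^2m_4,\qquad I_5=\sigma\int\chi'^2dx+\sigma k^2m_2-\tfrac14\sigma^3m_6 .
\]
The equation $I_3=s$ determines $k$. This makes $I_5$ a continuous function $\Psi(\sigma,s)$, with
\[
\Psi(\sigma,0)=\sigma\int\chi'^2dx-\frac{m_2m_6-m_4^2}{4m_2}\,\sigma^3 .
\]
Since $\chi$ and $\chi^3$ are not proportional, $m_4^2<m_2m_6$. So there are $0<\sigma_1<\sigma_2$ with $\Psi(\sigma_1,0)>0>\Psi(\sigma_2,0)$. By the intermediate value theorem, every pair $(I_3,I_5)$ near the origin is attained with $\sigma\in[\sigma_1,\sigma_2]$, and hence with bounded $L^1$ norm.

For large $\lambda$, attain $(s_3/\lambda,s_5/\lambda^2)$ in this way. Then replace $q$ by $\lambda^{1/2}q(x_0+\lambda(x-x_0))$, with $x_0$ in the interval. This multiplies $I_3$, $I_5$ and the $L^1$ norm by $\lambda$, $\lambda^2$ and $\lambda^{-1/2}$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dense}]
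We extend \eqref{ode} to
\begin{equation}
\frac{d\xi}{dx}=\hat V_{q(x)}(\xi)+\hat G(\xi),\qquad \hat G(\xi)=(G_uu,0,0),\qquad \xi(-L)=(w(-L,\cdot),0,0).
\label{control}
\end{equation}
The fields are bounded and Lipschitz on bounded sets, and $\hat V_q$ is real linear in $q$. By Gronwall's inequality, a trajectory on a compact interval persists, and changes little in the uniform norm, under small changes of its starting point, of $q$ in $L^1$, and of the coefficient of $\hat G$.

The target path is $\zeta(x)=(w(x,\cdot),\bar\alpha(x),\bar\beta(x))$. Here $\bar\alpha$ and $\bar\beta$ are affine, vanish at $-L$, and satisfy
\[
\bar\alpha(L)=h_{-1},\qquad \bar\beta(L)=h_{-3}+\int_{-L}^L|w(x,0)|^2dx .
\]
Let $0<\delta<1$, and let $M$ bound $\hat G$ within distance $3$ of this path. Choose a partition $-L=x_0<\dots<x_l=L$ such that $M(x_{k+1}-x_k)<\delta$ and $\|\zeta(x)-\zeta(x_k)\|_{\hat X}<\delta$ on $[x_k,x_{k+1}]$.

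We construct $q$ one interval at a time. Suppose that $\|\xi(x_k)-\zeta(x_k)\|_{\hat X}<\delta$, and let $O$ be the open ball with center $\zeta(x_k)$ and radius $2\delta$. With $q=0$ the trajectory would stay in $O$ up to $x_{k+1}$ and end at some point $\xi_*$. The ball also contains $\zeta(x_{k+1})$. By Lemma~\ref{l:chow}, a piecewise constant control $\tilde q$ on $[0,1]$ steers the system without $\hat G$, inside $O$, from $\xi_*$ to a point at distance less than $\delta$ from $\zeta(x_{k+1})$.

Set $q=0$ on $[x_k,x_{k+1}-\tau)$, and set
\[
q(x)=\frac1\tau\,\tilde q\Big(\frac{x-x_{k+1}+\tau}{\tau}\Big)
\]
on the rest of the interval. In the rescaled variable the coefficient of $\hat G$ is $\tau$, and the starting point of this last part tends to $\xi_*$ as $\tau\to0$. So for small $\tau$ the trajectory stays in $O$ and ends at distance less than $\delta$ from $\zeta(x_{k+1})$. By induction, $\|\xi(x)-\zeta(x)\|_{\hat X}<3\delta$ on $[-L,L]$.

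We now make two changes of $q$, each arbitrarily small in $L^1$. The first makes $q$ smooth, equal to $w_x(x,0)$ near $\pm L$, and still zero on some open interval. The second adds a function from Lemma~\ref{l:bump} supported in that interval, so that $I_3(q)=h_3$ and $I_5(q)=h_5$. This is possible because $I_3$ and $I_5$ are additive for disjoint supports. If the changes are small enough, then $\|\xi(x)-\zeta(x)\|_{\hat X}<4\delta$ on $[-L,L]$.

The first component $u$ of $\xi$ is smooth on $\Omega$. Indeed, $u(-L,\cdot)$ is smooth and the right side of \eqref{ode} maps $W^k$ to $W^{k+1}$. By induction $u$ is continuous in $x$ with values in every $W^k$, and then the equation gives smoothness in $x$. So $u$ is a smooth solution of \eqref{fle}, and $u_x(x,0)=q(x)$. The other two components satisfy
\[
\alpha(L)=\re H_{-1}[u](0),\qquad \beta(L)=\re H_{-3}[u](0)+\int_{-L}^L|u(x,0)|^2dx .
\]
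Letting $\delta\to0$ gives (a), (b) and (c). The last assertion follows because $X$ embeds in $C[0,T]$ and smooth functions are dense in $C(\Omega)$.
\end{proof}

\subsection{Loss functions without $H_1$}

\begin{theorem}\label{t:fail}
Let $1\notin J$, and let $U$ and the weights in \eqref{loss} be arbitrary. For every $w\in L^2(\Omega)$ there are networks $u_n$ such that
\[
\Loss_J[u_n]\to0,\qquad \Loss_d[u_n]\to\Loss_d[U],\qquad \|u_n-w\|_{L^2(\Omega)}\to0 .
\]
Moreover, uniformly on $[0,T]$, we have $\frac{d}{dt}H_j[u_n]\to\frac{d}{dt}H_j[U]$ for all $j\in\mathcal J$, and $H_j[u_n]\to H_j[U]$ for $j\ne1$. If $w\neq U$, then $H_1[u_n](0)\to\infty$.
\end{theorem}

\begin{proof}
By a diagonal argument it suffices to construct the networks when $w-U$ is smooth and compactly supported in the interior of $\Omega$. Take the exact solutions $u_n$ of Theorem~\ref{t:dense}, with $h_j=\re H_j[U](0)$. They have $\Loss_f=\Loss_c=0$. They converge uniformly to $w$, which equals $U$ on $\partial\Omega$, so $\Loss_0\to0$ and $\Loss_b\to0$.

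Differentiating \eqref{ode} expresses $\partial_x^ku(x,\cdot)\in X$ as a continuous function of $u(x,\cdot)\in X$ and of $q(x),\dots,q^{(k-1)}(x)$. By (a) and (b), it follows that $\partial_x^ku_n(\pm L,\cdot)\to\partial_x^kU(\pm L,\cdot)$ in $X$ for every $k$, and hence in $C^1[0,T]$. So the fluxes $\mathcal F_j$ and the expressions \eqref{imag} converge uniformly at $x=\pm L$.

Since $dH_j/dt=[\mathcal F_j]_{-L}^L$ on solutions, the derivatives $dH_j/dt$ converge uniformly, and so $\Loss_d$ converges. By \eqref{imag} and (c), $H_j[u_n](0)\to H_j[U](0)$ for $j\ne1$. This gives the uniform convergence of these four quantities, and $\Loss_J[u_n]\to0$.

All the quantities in the statement are continuous on $C^4(\Omega)$, where networks are dense. We may therefore replace each $u_n$ by a sufficiently close network.

Finally, suppose that $H_1[u_n](0)$ is bounded along a subsequence. Then so is $A$, and \eqref{explicit} gives $u_n\to U$ along that subsequence. Hence $w=U$.
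\end{proof}

For example, take a bright or dark soliton $U$ and $w=0$. Then there are networks whose loss tends to zero while their relative $L^2$ error tends to $100\%$. The proof is unchanged if we add any further penalty that is continuous on some $C^k(\Omega)$ and vanishes on all smooth solutions. This covers derivatives of the residual \cite{yu} and any finite number of further local conservation laws.

\section{Conclusion}

We have determined which of the five conserved quantities $H_1,H_3,H_5,H_{-1},H_{-3}$ make a PINN loss for the FLE reliable. Prescribing the initial value of $H_1$, or only an upper bound for it, bounds the $L^2$ error of every network by a constant times the square root of the loss, for bright and dark solitons alike. The other four values and all five conservation laws together place no restriction on the limit of a minimizing sequence, because exact solutions of the FLE are uniformly dense.

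These are statements about loss functions in integral form. We have not analyzed quadrature errors or the behavior of an optimizer, we report no computations, and the constant in \eqref{explicit} is not optimized. Theorem~\ref{t:fail} does not contradict the experiments of \cite{saharia}, since an optimizer may happen to avoid the oscillatory networks constructed here. It shows that the value of that loss cannot certify the result, and Theorem~\ref{t:bound} supplies a loss whose value does.

\end{document}
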